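\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Des}{\mathit{Des}}
\newcommand{\Del}{\mathit{Del}}
\newcommand{\rmaj}{\mathit{rmaj}}
\newcommand{\code}{\mathit{code}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Equi-distribution on the Symmetric and Alternating Groups\\
by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regev and Roichman~\cite{RR} proved that the length and the reverse major
index remain equi-distributed when both the descent set and the delent set
of the inverse permutation are restricted. Their theorem has one part for
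the symmetric group $S_n$ and one for the alternating group $A_{n+1}$.
We give a short, self-contained proof of both. For $S_n$, the two sides of
the identity are two ways of counting one set of integer sequences. The
identity is then carried to $A_{n+1}$ by a one-line formula for the covering
map $f:A_{n+1}\to S_n$.
\end{abstract}

\section{Introduction}

\subsection{General outline}

By a theorem of MacMahon~\cite{MM}, the number of inversions and the major
index have the same generating function on $S_n$. Foata and
Sch\"utzenberger~\cite{FS} showed that this is still true when the descent
set of the inverse is prescribed. The main theorem of Regev and
Roichman~\cite[Theorem 9.1]{RR} also restricts the {\it delent set} of the
inverse, which records its left-to-right minima, and gives an analogue for
$A_{n+1}$.

Our aim is a simpler proof of that theorem. Consider all sequences of $n$
non-negative integers with given descent and delent sets, and count them by
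their sum. Sorting each sequence produces the reverse major index. Reading
each sequence as the Lehmer code of a sequence of {\it distinct} non-negative
integers produces the length. Both counts have the denominator
$(1-q)\cdots(1-q^n)$, and cancelling it proves the $S_n$ identity. The one
point to check is that the code preserves the two sets, and this comes down
to two set inclusions.

The remainder of this section reviews the earlier proofs and states the
theorem. Section 2 contains two preliminary facts. The code is treated in
Section 3, and the covering map in Section 4. The theorem is proved in
Section 5. Subsection 2.3 and Section 4 are needed only for $A_{n+1}$.

\subsection{Earlier Proofs and Classical Tools}

The proof in~\cite{RR} starts from the Garsia-Gessel shuffle
theorem~\cite{GG}, refines it according to the first letter of a shuffle,
and then uses induction on the number of shuffled blocks.

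The simplest earlier proof of both parts that we know is that of Bernstein
and Regev~\cite{BR}. It rests on Foata's recursively defined
transformation, and on five of its properties: it is bijective, it takes the
major index to the length~\cite{F}, it preserves inverse descents~\cite{FS},
it preserves right-to-left minima~\cite{BW2}, and it commutes with
complementation. The basic properties of the covering map are quoted there
from~\cite{RR,RR2}. The $S_n$ part can also be obtained by comparing the two
$q$-hook length formulas of Bj\"orner and Wachs~\cite{BW1,BW2}, see
also~\cite[Section 2]{HNT}. Recently Liu~\cite[Section 3]{L} derived a mirror
image of that part, with further statistics, from results on words.

The present proof of the $S_n$ part uses no recursive transformation,
induction, $q$-binomial identity or inclusion-exclusion. The passage to
$A_{n+1}$ is proved in full, with one short induction. Unlike~\cite{BR}, the
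argument does not exhibit a bijection of the group onto itself.

The tools themselves are known. The sorting argument (Fact~\ref{sort}) is
MacMahon's, see~\cite[Section 5.1.1]{K}, and~\cite{C} for a probabilistic
form. The Lehmer code on an infinite alphabet is the device by which Gnedin
and Olshanski build Mallows permutations from geometric random variables,
see~\cite{GO}. It is standard that the Lehmer code of a permutation has the
same descents as the permutation. The map $f$ and the properties stated in
Section 4 come from~\cite{RR,RR2}, see also~\cite{BR}. Our formula for $f$ is
one pass of bubble sort, and the picture used for Lemma~\ref{inverse} is
Viennot's first shadow line~\cite{V}. What we have not found in the
literature is the comparison of the two counts on the same set of sequences,
and the derivation of the properties of $f$ from this formula.

\subsection{Main Result}

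\subsubsection{The Statistics}

We use the statistics of~\cite{RR}. Write $\pi=[\pi(1),\ldots,\pi(n)]$,
$s_i=(i,i+1)$ and $[m]=\{1,\ldots,m\}$. Permutations are composed as
functions, so $\pi s_i$ is $\pi$ with the entries in positions $i$ and $i+1$
exchanged. The length $\ell_S(\pi)$ of $\pi\in S_n$ is its number of
inversions, and
\begin{align*}
\Des_S(\pi)&=\{i\in[n-1]\mid \pi(i)>\pi(i+1)\},\\
\Del_S(\pi)&=\{2\le j\le n\mid \pi(k)>\pi(j)\text{ for all }k<j\},\\
\rmaj_{S_n}(\pi)&=\sum_{i\in \Des_S(\pi)}(n-i).
\end{align*}

For the alternating group put $a_i=s_1s_{i+1}$ and
\[
R^A_j=\{1,\ a_j,\ a_ja_{j-1},\ \ldots,\ a_j\cdots a_2a_1,\
a_j\cdots a_2a_1^{-1}\};
\]
in particular $R^A_1=\{1,a_1,a_1^{-1}\}$. Each $v\in A_{n+1}$ factors in
exactly one way as $v_1\cdots v_{n-1}$ with $v_j\in R^A_j$ (this is reproved
in Subsection 2.3). The number of letters $a_i^{\pm1}$ in this
{\it canonical presentation} is $\ell_A(v)$. Finally,
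\begin{align*}
\Des_A(v)&=\{i\in[n-1]\mid \ell_A(v)\ge \ell_A(va_i)\},\\
\Del_A(v)&=\{3\le j\le n+1\mid v(k)<v(j)\text{ for at most one }k<j\},\\
\rmaj_{A_{n+1}}(v)&=\sum_{i\in \Des_A(v)}(n-i).
\end{align*}

\subsubsection{The Identities}

\begin{thm}[Regev-Roichman; see Theorem~\ref{main}]\label{RRthm}
Let $n\ge1$ and let $D_1,D_2$ be any sets of integers. Then
\[
\sum_{\substack{\pi\in S_n,\ \Des_S(\pi^{-1})\subseteq D_1\\
\Del_S(\pi^{-1})\subseteq D_2}} q^{\rmaj_{S_n}(\pi)}
=
\sum_{\substack{\pi\in S_n,\ \Des_S(\pi^{-1})\subseteq D_1\\
\Del_S(\pi^{-1})\subseteq D_2}} q^{\ell_S(\pi)}
\tag{1}
\]
and
\[
\sum_{\substack{v\in A_{n+1},\ \Des_A(v^{-1})\subseteq D_1\\
\Del_A(v^{-1})\subseteq D_2}} q^{\rmaj_{A_{n+1}}(v)}
=
\sum_{\substack{v\in A_{n+1},\ \Des_A(v^{-1})\subseteq D_1\\
\Del_A(v^{-1})\subseteq D_2}} q^{\ell_A(v)}.
\tag{2}
\]
\end{thm}

\section{Preliminaries}

\subsection{Notation}

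Let $\N=\{0,1,2,\ldots\}$ and $(q)_n=(1-q)(1-q^2)\cdots(1-q^n)$. Infinite
sums are formal power series in $q$. For a set $D$ of integers,
$D\pm1=\{d\pm1\mid d\in D\}$. For $x=(x_1,\ldots,x_n)\in\N^n$ put
\[
|x|=x_1+\cdots+x_n,\qquad \Inv(x)=\{(i,j)\mid i<j,\ x_i>x_j\}.
\]
Define $\Des_S(x)$ and $\Del_S(x)$ as for permutations, with the same strict
inequalities. Both sets depend only on $\Inv(x)$. Call $x$ {\it injective}
if its entries are distinct.

\subsection{Sorting a Sequence}

Given $x\in\N^n$, list the indices $1,\ldots,n$ by increasing value of $x_i$,
putting the smaller index first in case of a tie. The list is a permutation
$\pi\in S_n$. Let $X_\pi$ be the set of all $x$ which yield $\pi$, and let
$X^*_\pi$ be the set of its injective members. The sets $X_\pi$ partition
$\N^n$. For $i<j$, we have $x_i>x_j$ exactly when $j$ is listed before $i$.
Hence
\begin{equation}\label{invs}
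\Inv(x)=\Inv(\pi^{-1})\qquad (x\in X_\pi),
\end{equation}
and this set has $\ell_S(\pi^{-1})=\ell_S(\pi)$ elements.

\begin{fac}\label{sort}
For every $\pi\in S_n$,
\[
\sum_{x\in X_\pi}q^{|x|}=\frac{q^{\rmaj_{S_n}(\pi)}}{(q)_n}
\qquad\text{and}\qquad
\sum_{x\in X^*_\pi}q^{|x|}=\frac{q^{\binom n2}}{(q)_n}.
\]
\end{fac}

\begin{proof}
Describe $x$ by the gaps $g_0=x_{\pi(1)}$ and
$g_i=x_{\pi(i+1)}-x_{\pi(i)}$, $i\in[n-1]$, so that
$|x|=\sum_{i=0}^{n-1}(n-i)g_i$. Then $x\in X_\pi$ if and only if all the gaps
are non-negative and $g_i\ge1$ for $i\in\Des_S(\pi)$. The same description
holds for $X^*_\pi$, with $[n-1]$ in place of $\Des_S(\pi)$. Now sum the $n$
geometric series.
\end{proof}

\subsection{The $A$ Canonical Presentation}

Let $n\ge2$. Name the elements of $R^A_{n-1}$, in the order listed above,
$r_{n+1},r_n,\ldots,r_1$. Thus $r_p=a_{n-1}\cdots a_{p-1}$ for $p\ge2$, and
$r_1=a_{n-1}\cdots a_2a_1^{-1}$. The word $r_p$ has $n-p'$ letters, where
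\[
p'=\max\{p-1,1\}.
\]

\begin{fac}\label{canon}
Each $v\in A_{n+1}$ equals $ur_p$ for exactly one pair $u\in A_n$,
$p\in[n+1]$. Moreover, $v$ is obtained from $u$ or from $us_1$ by inserting
$n+1$ in position $p$.
\end{fac}

\begin{proof}
Since $s_1$ commutes with $s_3,s_4,\ldots$ and $a_1^{-1}=s_2s_1$, we have
$r_p=s_1^{\epsilon}s_ns_{n-1}\cdots s_p$ for some $\epsilon\in\{0,1\}$.
Right multiplication by $s_n\cdots s_p$ moves the last entry to position $p$.
This gives the second assertion, and forces $p=v^{-1}(n+1)$ and
$u=vr_p^{-1}$. This $u$ is even and fixes $n+1$, so it does lie in $A_n$.
\end{proof}

Iterating Fact~\ref{canon} shows that the canonical presentation exists and
is unique, and that
\begin{equation}\label{rec}
\ell_A(ur_p)=\ell_A(u)+n-p'.
\end{equation}

\section{The Code of a Sequence}

\begin{df}
For an injective $x\in\N^n$ let $\code(x)=(c_1,\ldots,c_n)$, where $c_j$ is
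the number of elements of
\[
C_j=\{z\in\N\mid z<x_j\}\setminus\{x_1,\ldots,x_{j-1}\}.
\]
\end{df}

For example, $\code(3,5,1,4,0)=(3,4,1,2,0)$. These two sequences have
different inversions, but both have $\Des_S=\{2,4\}$ and $\Del_S=\{3,5\}$.

\begin{lem}\label{code}
The map $x\mapsto c=\code(x)$ is a bijection from the injective sequences in
$\N^n$ onto the whole of $\N^n$. It satisfies
\begin{enumerate}
\item $|c|=|x|-\binom n2+\#\Inv(x)$;
\item $\Des_S(c)=\Des_S(x)$ and $\Del_S(c)=\Del_S(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $c\in\N^n$ has exactly one preimage: $x_j$ is the $(c_j+1)$-st smallest
element of the infinite set $\N\setminus\{x_1,\ldots,x_{j-1}\}$. Part 1
follows by summing $c_j=x_j-\#\{k<j\mid x_k<x_j\}$ over $j$.

Part 2 consists of the cases $i=j-1$ and $i=1$ of the following statement:
for $i<j$,
\begin{equation}\label{key}
x_i,\ldots,x_{j-1}\text{ all exceed }x_j
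\iff
c_i,\ldots,c_{j-1}\text{ all exceed }c_j .
\end{equation}
If $k<j$ and $x_k>x_j$, then $C_k\supseteq C_j\cup\{x_j\}$, so $c_k>c_j$.
Thus the left side implies the right side. If the left side fails, the
smallest of $x_i,\ldots,x_j$ is some $x_k$ with $i\le k<j$. An element of
$C_k$ is then smaller than each of $x_k,\ldots,x_j$ and differs from
$x_1,\ldots,x_{k-1}$. Hence $C_k\subseteq C_j$, so $c_k\le c_j$ and the right
side fails too.
\end{proof}

\section{The Covering Map}

\subsection{An Explicit Formula}

\begin{df}
For $v\in S_{n+1}$ let $m_j(v)=\min\{v(1),\ldots,v(j)\}$, and define
$w=f(v)$ by
\begin{equation}\label{f}
w(j)=\max\{m_j(v),\,v(j+1)\}-1\qquad(j\in[n]).
\end{equation}
\end{df}

In words: start by holding $v(1)$. At step $j$ compare the letter held with
$v(j+1)$, keep the smaller, and write down the larger, decreased by $1$. For
example, $f([4,2,5,1,3])=[3,4,1,2]$. Every letter read so far is either held
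or written down, so for $2\le j\le n+1$
\begin{equation}\label{prefix}
\{w(1),\ldots,w(j-1)\}+1=\{v(1),\ldots,v(j)\}\setminus\{m_j(v)\}.
\end{equation}
The case $j=n+1$ shows that $f(v)\in S_n$. Since \eqref{f} is symmetric in
$v(1)$ and $v(2)$,
\begin{equation}\label{s1}
f(vs_1)=f(v).
\end{equation}

\begin{lem}\label{inverse}
For every $v\in S_{n+1}$, $f(v^{-1})=f(v)^{-1}$.
\end{lem}

\begin{proof}
Order the graph $G=\{(i,v(i))\mid i\in[n+1]\}$ coordinatewise. Its minimal
points are the left-to-right minima $(p_0,b_0),\ldots,(p_k,b_k)$, where
$1=p_0<\cdots<p_k$ and $b_0>\cdots>b_k$. By \eqref{f}, the graph of $f(v)$,
translated by $(1,1)$, consists of the non-minimal points of $G$ and the
points $(p_t,b_{t-1})$, $t\in[k]$. The latter are the coordinatewise maxima
of consecutive minimal points. This description treats the two coordinates
alike, and exchanging the coordinates inverts a permutation.
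\end{proof}

\subsection{Transfer of the Statistics}

\begin{pro}\label{cover}
Each $w\in S_n$ equals $f(v)$ for exactly $2^{\#\Del_S(w^{-1})}$ elements
$v\in A_{n+1}$. For every such $v$,
\[
\ell_A(v)=\ell_S(w),\qquad \Des_A(v)=\Des_S(w),\qquad
\Del_A(v)=\Del_S(w)+1 .
\]
\end{pro}

\begin{proof}
{\it Length and number of preimages.} Use induction on $n$; for $n=1$ both
groups are trivial. Let $n\ge2$ and write $v=ur_p$ as in Fact~\ref{canon}.
We claim that $f(v)$ is obtained from $f(u)=f(us_1)$ by inserting $n$ in
position $p'$. Indeed, if $p\ge2$, the letter $n+1$ is read at step $p-1$, is
written down at once as $n$, and does not change the letter held. The case
$p=1$ reduces to insertion in position $2$, by \eqref{s1}.

This insertion creates $n-p'$ inversions, so \eqref{rec} and induction give
$\ell_A(v)=\ell_S(f(v))$. Next, let $\bar w$ be $w$ with the letter $n$
deleted. By the claim, $f(ur_p)=w$ if and only if $f(u)=\bar w$ and
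$p'=w^{-1}(n)$. There are two such $p$ if $w(1)=n$, and one otherwise. On the
other hand, $\Del_S(w^{-1})$ is the set of letters $j\ge2$ which precede all
smaller letters in $w$. So it equals $\Del_S(\bar w^{-1})\cup\{n\}$ if
$w(1)=n$, and $\Del_S(\bar w^{-1})$ otherwise. The count follows by
induction.

\smallskip
{\it Descents.} Let $i\in[n-1]$ and $y=vs_1$, so that $f(y)=w$ and
$va_i=ys_{i+1}$. By \eqref{f}, the permutations $f(y)$ and $f(ys_{i+1})$
agree outside positions $i$ and $i+1$. Hence $f(va_i)$ is $w$ or $ws_i$. Let
$M$ be the largest of the three distinct numbers $m_i(y)$, $y(i+1)$,
$y(i+2)$.

If $M=m_i(y)$, both permutations have $M-1$ in position $i$, followed by a
smaller entry. Then $i\in\Des_S(w)$. Also $f(va_i)=w$, so
$\ell_A(va_i)=\ell_A(v)$ and $i\in\Des_A(v)$.

Otherwise $M-1$ stands in position $i$ in one of the two permutations and in
position $i+1$ in the other, so $f(va_i)=ws_i$. Then $i\in\Des_A(v)$ if and
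only if $\ell_S(w)\ge\ell_S(ws_i)$, that is, if and only if $i\in\Des_S(w)$.

\smallskip
{\it Delent sets.} Let $2\le j\le n$, and let $b$ be the second smallest of
$v(1),\ldots,v(j)$. By \eqref{prefix}, the smallest of $w(1),\ldots,w(j-1)$
is $b-1$. Since $m_j(v)<b$,
\[
j\in\Del_S(w)\iff w(j)<b-1\iff v(j+1)<b\iff j+1\in\Del_A(v).\qedhere
\]
\end{proof}

\begin{rem}
The claim in this proof says that $f(ur_p)=f(u)s_{n-1}\cdots s_{p'}$. So, on
$A_{n+1}$, $f$ replaces each $a_i^{\pm1}$ of the canonical presentation by
$s_i$, and is the covering map of~\cite[Definition 5.1]{RR}.
\end{rem}

\section{The Main Theorem}

We prove the identities with the two sets prescribed exactly.
Theorem~\ref{RRthm} follows by summing over all finite $E_1\subseteq D_1$ and
$E_2\subseteq D_2$.

\begin{thm}\label{main}
For finite sets of integers $E_1,E_2$ let
\begin{align*}
P(E_1,E_2)&=\{\pi\in S_n\mid \Des_S(\pi^{-1})=E_1,\ \Del_S(\pi^{-1})=E_2\},\\
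Q(E_1,E_2)&=\{v\in A_{n+1}\mid \Des_A(v^{-1})=E_1,\ \Del_A(v^{-1})=E_2\}.
\end{align*}
Then
\[
\sum_{\pi\in P(E_1,E_2)}q^{\rmaj_{S_n}(\pi)}
=\sum_{\pi\in P(E_1,E_2)}q^{\ell_S(\pi)}
\tag{1}
\]
and
\[
\sum_{v\in Q(E_1,E_2)}q^{\rmaj_{A_{n+1}}(v)}
=\sum_{v\in Q(E_1,E_2)}q^{\ell_A(v)}.
\tag{2}
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $P=P(E_1,E_2)$ and
\[
W=\{c\in\N^n\mid \Des_S(c)=E_1,\ \Del_S(c)=E_2\}.
\]
By \eqref{invs}, $W$ is the disjoint union of the sets $X_\pi$, $\pi\in P$.
So Fact~\ref{sort} gives
\[
\sum_{c\in W}q^{|c|}=\frac1{(q)_n}\sum_{\pi\in P}q^{\rmaj_{S_n}(\pi)}.
\]
By Lemma~\ref{code}, the code maps the injective members of $W$ bijectively
onto $W$. These members form the disjoint union of the sets $X^*_\pi$,
$\pi\in P$. So part 1 of that lemma, \eqref{invs} and Fact~\ref{sort} give
\[
\sum_{c\in W}q^{|c|}
=\sum_{\pi\in P}\ \sum_{x\in X^*_\pi}q^{|x|-\binom n2+\ell_S(\pi)}
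=\frac1{(q)_n}\sum_{\pi\in P}q^{\ell_S(\pi)}.
\]
Equate the two expressions and multiply by $(q)_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $v\in A_{n+1}$ and $w=f(v)$. By Proposition~\ref{cover},
$\ell_A(v)=\ell_S(w)$ and $\rmaj_{A_{n+1}}(v)=\rmaj_{S_n}(w)$. By
Lemma~\ref{inverse}, the proposition also applies to $v^{-1}$ and $w^{-1}$.
Hence $v\in Q(E_1,E_2)$ if and only if $w\in P(E_1,E_2-1)$, and each $w$ in
the latter set has $2^{\#E_2}$ preimages in $A_{n+1}$. Therefore (2) is
identity (1) for the pair $(E_1,E_2-1)$, multiplied by $2^{\#E_2}$.
\end{proof}

\end{document}
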